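\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pbm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Heat kernel decay via concave profiles]
{Heat kernel decay among growing conductances via concave profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the heat kernel upper bound of Dembo, Huang, Morris
and Peres for random walks among time-varying conductances that satisfy an
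isoperimetric inequality. One induction on time bounds the probability of
every finite set by an explicit concave function of its volume, and the
theorem is the case of a single vertex. The constants are explicit. Two
hypotheses of the original statement, laziness and the existence of a
suitable intermediate time, are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The type of a reversible random walk can be read off its electrical network.
If the network changes while the walk is running, there is in general no
invariant measure, and the walk may behave unlike any of the static walks from
which it is assembled (see \cite{ABGK,HK}). Monotone changes were conjectured
in \cite{ABGK,DHS} to preserve recurrence or transience, and this has prompted
the search for estimates that survive the time dependence.

The model is as follows. A locally finite graph $\bG=(V,E)$, possibly with
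loops, carries at each time $t\in\N=\{0,1,\dots\}$ non-random conductances
$\pi^{(t)}(x,y)=\pi^{(t)}(y,x)\ge0$, which vanish off $E$. The vertex
conductances are $\pi^{(t)}(x)=\sum_y\pi^{(t)}(x,y)$, and
$V_t=\{x:\pi^{(t)}(x)>0\}$ is assumed non-empty. The walk $\{X_t\}$ is the
Markov chain with transition probabilities
\begin{equation}\label{eq:trans}
P(t,x;t+1,y)=\frac{\pi^{(t)}(x,y)}{\pi^{(t)}(x)}\,,\qquad x\in V_t\,.
\end{equation}
Li and Park \cite{LP} recently proved the conjectures for non-decreasing
conductances and refuted them for non-increasing ones (see \cite{Mou} for
another proof of the former). Their positive results require each \emph{edge}
conductance to be monotone, and control hitting probabilities and numbers of
visits. Our subject is the decay of the transition probabilities themselves,
when only the \emph{vertex} conductances are monotone.

Dembo, Huang, Morris and Peres \cite[Theorem 1.2]{DHMP} showed that
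$d$-dimensional isoperimetry then forces decay of order $t^{-d/2}$. They follow
the evolving sets of \cite{MP}, embed the volume of these sets in a continuous
martingale, and estimate its survival probability scale by scale, using a
change of measure and an auxiliary super-martingale. The simplest earlier proof
we know is that of Dembo, Huang and Zheng \cite{DHZ}, by the method of Nash
\cite{Na}. On that route, Cheeger's inequality and laziness turn isoperimetry
into a Nash inequality for the two-step kernel. This controls $\ell^2$ norms,
so an $\ell^1\to\ell^2$ bound and an $\ell^2\to\ell^\infty$ bound have to be
proved and then joined at an intermediate time.

We reach the pointwise bound directly, by an induction that uses only Jensen's
inequality and one-variable calculus. Its framework is due to Lov\'asz and
Simonovits \cite{LS1,LS2}. To prove exponential mixing, they bound the
probability of a set by a concave function of its measure, and show that a step
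of a lazy walk replaces this function by an average of two of its values. The
parallel idea for parabolic equations is the comparison of mass concentrations
(see \cite{Ba,Va}). What we add is a concave function for which the induction
gives the sharp pointwise rate, and an observation on edge boundaries that
replaces laziness.

To state the result, write $A^c=V\setminus A$,
$\pi^{(t)}(A,B)=\sum_{x\in A,y\in B}\pi^{(t)}(x,y)$ and
$\pi^{(t)}(A)=\pi^{(t)}(A,V)$. The \emph{heat kernel} is
\[
h(s,x;t,y):=\frac{P(s,x;t,y)}{\pi^{(t)}(y)}\,,\qquad x\in V_s,\ y\in V_t\,,
\]
where $P(s,x;t,y)=\bP(X_t=y\,|\,X_s=x)$. The following notions come from
\cite{DHMP}.

\begin{defn}\label{def:beta}
Let $\beta(0)=1$ and
\begin{equation}\label{eq:beta}
\beta(u+1):=\beta(u)\sup_{x\in V_u}
\frac{\pi^{(u)}(x)}{\pi^{(u+1)}(x)}\,,\qquad u\in\N\,.
\end{equation}
When all these numbers are finite, $u\mapsto\beta(u)\pi^{(u)}(x)$ is
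non-decreasing for each $x$, and in particular $V_u\subseteq V_{u+1}$. If
moreover $\eta_\star:=\sup_{t>u\ge0}\beta(t)/\beta(u)$ is finite, the vertex
conductances are said to be \emph{effectively non-decreasing}.
\end{defn}

\begin{thm}\label{thm:main}
Assume that all $\beta(u)$ are finite. For $d\ge1$ set
\begin{equation}\label{eq:kappa}
\kappa_u:=\inf_{\substack{A\subset V_u\\ 0<|A|<\infty}}
\frac{\pi^{(u)}(A,A^c)}{\pi^{(u)}(A)^{1-1/d}}\,,\qquad
\psi_{d,\beta}(t):=\sum_{u=0}^{t-1}\beta(u)^{2/d}\kappa_u^2\,,\qquad
\psi_d(t):=\sum_{u=0}^{t-1}\kappa_u^2\,.
\end{equation}
Then, for all $t>s\ge0$, $x\in V_s$ and $y\in V_t$,
\begin{equation}\label{eq:main}
h(s,x;t,y)\le 2\beta(t)\Big[\big(\beta(s)\pi^{(s)}(x)\big)^{2/d}
+\frac{\psi_{d,\beta}(t)-\psi_{d,\beta}(s)}{4d^2}\Big]^{-d/2}.
\end{equation}
In particular, with $c_+=2(2d)^d$,
\begin{equation}\label{eq:first}
h(s,x;t,y)\le c_+\,\beta(t)\big(\psi_{d,\beta}(t)-\psi_{d,\beta}(s)\big)^{-d/2}.
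\end{equation}
If the vertex conductances are effectively non-decreasing and
$C:=\sup_{t,x}\pi^{(t)}(x)<\infty$, then with
$c_\star=2\eta_\star\max\{e,4d^2C^{2/d}\}^{d/2}$ also
\begin{equation}\label{eq:second}
\pi^{(s)}(x)\,h(s,x;t,y)\le c_\star\big(e+\psi_d(t)-\psi_d(s)\big)^{-d/2}.
\end{equation}
\end{thm}

\begin{remark}\label{rmk:compare}
The bounds \eqref{eq:first} and \eqref{eq:second} are the two conclusions of
\cite[Theorem 1.2]{DHMP}. That theorem assumes in addition that $d>1$ and that
$P(t,x;t+1,x)\ge\gamma>0$ for all $t,x$. For \eqref{eq:first} it also asks for
a time $r\in(s,t)$ with
\[
\frac{\psi_{d,\beta}(r)-\psi_{d,\beta}(s)}{\psi_{d,\beta}(t)-\psi_{d,\beta}(s)}
\in[\lambda,1-\lambda]\,.
\]
Its constants may depend on $\gamma$, $\lambda$ and $\sup_x\pi^{(0)}(x)$, none
of which enters here.
\end{remark}

\begin{remark}
Simple random walk on $\Z^d$ shows that the exponent $d/2$ cannot be improved.
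We have not tried to optimize the dependence of $c_+$ on $d$.
\end{remark}

The transience criterion of \cite{DHMP} thus holds for walks that are not lazy.

\begin{cor}\label{cor:trans}
Let $d>2$ and $\kappa:=\inf_u\kappa_u>0$, as is the case on $\Z^d$ when all
edge conductances lie in a fixed compact subset of $(0,\infty)$. If the vertex
conductances are uniformly bounded and effectively non-decreasing, then for
any law of $X_0$ on $V_0$, each vertex is visited a finite expected number of
times.
\end{cor}

\noindent
Indeed, $\psi_{d,\beta}(t)\ge(\beta(t)/\eta_\star)^{2/d}\kappa^2t$, so
\eqref{eq:first} gives the summable bound
$P(0,x;t,y)\le c_+C\eta_\star(\kappa^2t)^{-d/2}$ for $t\ge1$.

\smallskip
There is a continuous time counterpart (compare \cite{DHZ}, where such bounds
are derived from Nash profiles). Given conductances indexed by real $t\ge0$
and right-continuous in $t$, the \emph{constant speed random walk} $\{Y_t\}$
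moves at the arrival times of a unit rate Poisson process, each time according
to the current conductances.

\begin{ppn}\label{ppn:csrw}
Suppose that $t\mapsto\pi^{(t)}(x)$ is positive and non-decreasing for each
$x$, and that $\kappa_t\ge\kappa>0$ for all real $t\ge0$. Then, for $t>s\ge0$
and $x,y\in V$,
\[
\bP(Y_t=y\,|\,Y_s=x)\le c_+\,\pi^{(t)}(y)
\Big(\frac{\lceil d/2\rceil}{\kappa^2(t-s)}\Big)^{d/2}.
\]
\end{ppn}

Our main tool is the concave profile
\begin{equation}\label{eq:F}
F(z):=\int_0^z\big(2-w^{2/d}\big)_+\,dw\,,\qquad z\ge0\,.
\end{equation}
For non-decreasing vertex conductances we show that
$\bP(X_t\in A)\le F(\pi^{(t)}(A)/v_t)$ for all finite $A$, with $v_t$ of order
$\psi_d(t)^{d/2}$. Since $F(z)\le2z$, this is already a pointwise bound. The
choice \eqref{eq:F} is suggested by the radial heat equation in $d$ dimensions.
There the mass of a ball, as a function of its suitably rescaled volume $z$,
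has derivative proportional to $\exp(-z^{2/d}/2)$, and $F'$ keeps the first two
terms of this exponential.

The following question is left open here.

\begin{pbm}
Isoperimetric profiles other than powers are covered by \cite{MP,DHZ}. Which
concave functions should replace \eqref{eq:F} for the same induction to give
sharp bounds in that generality, for instance when
$\pi^{(t)}(A,A^c)\ge\kappa\,\pi^{(t)}(A)/\log(e+\pi^{(t)}(A))$?
\end{pbm}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, which relies on no
outside result, and Proposition \ref{ppn:csrw} is deduced in Section
\ref{sec:csrw}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For a time $t$ and a finite set $A\subset V$, consider the level sets
\begin{equation}\label{eq:level}
A_w:=\{y\in V_t:\ \pi^{(t)}(y,A)>w\,\pi^{(t)}(y)\}\,,\qquad w\in(0,1)\,.
\end{equation}
They consist of neighbors of $A$ and are therefore finite. These are the sets
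used in one step of the evolving set process, and the splitting at $w=1/2$ in
our first lemma, with the identity \eqref{eq:gap}, is taken from
\cite[Section 4]{MP}. The sum in \eqref{eq:gap} is bounded there by means of
laziness. We instead apply isoperimetry to a set larger than $A$. (For related
treatments of non-lazy walks on finite graphs, see \cite{CKL,Mon,Tr}.)

\begin{lem}\label{lem:split}
If $m:=\pi^{(t)}(A)>0$, then for some $\ep$ with $\kappa_tm^{-1/d}\le\ep\le1$,
\begin{equation}\label{eq:split}
2\int_0^{1/2}\pi^{(t)}(A_w)\,dw=(1+\ep)m\,,\qquad
2\int_{1/2}^1\pi^{(t)}(A_w)\,dw=(1-\ep)m\,.
\end{equation}
\end{lem}

\begin{proof}
Write $\pi$ for $\pi^{(t)}$. By \eqref{eq:level} and symmetry,
$\int_0^1\pi(A_w)\,dw=\sum_y\pi(y,A)=m$. So if $\ep$ is defined by the first
identity in \eqref{eq:split}, then the second one holds too, and it shows that
$\ep\le1$. The first identity reads $(1+\ep)m=\sum_y\min\{2\pi(y,A),\pi(y)\}$,
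that is,
\begin{equation}\label{eq:gap}
\ep m=\sum_{y\in V}\min\{\pi(y,A),\pi(y,A^c)\}\,.
\end{equation}
Let $B:=A_{1/2}$, the set of $y$ with $\pi(y,A)>\pi(y,A^c)$, and let
$D:=A\cup B$. By symmetry the sum in \eqref{eq:gap} equals
$\pi(B,A^c)+\pi(A,B^c)$. Every edge leaving $D$ goes from $B$ to $A^c$ or from
$A$ to $B^c$, hence
\[
\ep m\ \ge\ \pi(D,D^c)\ \ge\ \kappa_t\,\pi(D)^{1-1/d}\ \ge\ \kappa_t\,m^{1-1/d}\,.
\]
Here \eqref{eq:kappa} is applied to $D\cap V_t$, the other vertices of $D$
having no conductance.
\end{proof}

The function $F$ of \eqref{eq:F} is concave, with $F(0)=0$ and $0\le F'\le2$.
Also $F(z)\ge1$ for $z\ge1$, since $F'\ge1$ on $[0,1]$. Our second lemma says
that averaging $F$ at two points gains enough to pay for an increase of scale.

\begin{lem}\label{lem:profile}
Let $z>0$, $z'\in(0,1)$ and $\ep\in[0,1]$ satisfy
$(z')^{-2/d}\le z^{-2/d}+\ep^2/(4d^2)$. Then
\[
\tfrac12F(z+\ep z)+\tfrac12F(z-\ep z)\le F(z')\,.
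\]
\end{lem}

\begin{proof}
Put $\delta:=\ep^2z^{1+2/d}/(4d)$. The hypotheses give $z^{-2/d}>3/4$, so the
positive part in \eqref{eq:F} can be dropped on $[0,z]$. For $w\in[0,1]$ we have
$(1-w)^{2/d}\le(1-w)^{1/d}\le1-w/d$, and therefore
\[
F'(z+wz)-F'(z-wz)\le F'(z)-F'(z-wz)
=z^{2/d}\big[(1-w)^{2/d}-1\big]\le-\frac{w}{d}\,z^{2/d}\,.
\]
Multiplying by $z/2$ and integrating over $w\in[0,\ep]$, we get
\[
\tfrac12F(z+\ep z)+\tfrac12F(z-\ep z)\le F(z)-\delta\,.
\]
On the other hand, since $(1+a)^{-d/2}\ge1-ad/2$ for $a\ge0$,
\[
z'\ge z\Big(1+\frac{\ep^2z^{2/d}}{4d^2}\Big)^{-d/2}\ge z-\frac{\delta}{2}\,.
\]
As $0\le F'\le2$, it follows that $F(z')\ge F(z)-\delta$.
\end{proof}

\medskip\noindent
\emph{Proof of Theorem \ref{thm:main}.} Fix $s\ge0$ and $x\in V_s$, and let
$\mu_t:=P(s,x;t,\cdot)$, a probability measure on $V_t$.

\smallskip\noindent
{\bf Step I.} Suppose first that all vertex conductances are non-decreasing in
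time, and set
\[
v_t:=\Big(\pi^{(s)}(x)^{2/d}+\frac1{4d^2}\sum_{u=s}^{t-1}\kappa_u^2\Big)^{d/2}.
\]
We prove by induction on $t\ge s$ that
\begin{equation}\label{eq:induct}
\mu_t(A)\le F\big(\pi^{(t)}(A)/v_t\big)\qquad\text{for every finite }A\subset V.
\end{equation}
At $t=s$, either $x\notin A$ and the left side is zero, or $x\in A$ and the
right side is at least $F(1)\ge1$.

Assume \eqref{eq:induct} at time $t$, take a finite set $A$, and let
$m:=\pi^{(t)}(A)$, $z:=m/v_t$ and $z':=m/v_{t+1}$. Since
$m\le\pi^{(t+1)}(A)$, it is enough to show that $\mu_{t+1}(A)\le F(z')$. This
is clear if $m=0$, when $\mu_{t+1}(A)=0$, and if $z'\ge1$, when $F(z')\ge1$.
Otherwise $z'\in(0,1)$, and the number $\ep$ of Lemma \ref{lem:split} satisfies
\[
(z')^{-2/d}=z^{-2/d}+\frac{\kappa_t^2m^{-2/d}}{4d^2}
\le z^{-2/d}+\frac{\ep^2}{4d^2}\,.
\]
We now use, in this order, \eqref{eq:trans} and \eqref{eq:level}, the induction
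hypothesis, Jensen's inequality on each half of $(0,1)$ together with
\eqref{eq:split}, and Lemma \ref{lem:profile}:
\begin{align*}
\mu_{t+1}(A)=\int_0^1\mu_t(A_w)\,dw
&\le\int_0^1F\big(\pi^{(t)}(A_w)/v_t\big)\,dw\\
&\le\tfrac12F(z+\ep z)+\tfrac12F(z-\ep z)\le F(z')\,.
\end{align*}
This proves \eqref{eq:induct}. Taking $A=\{y\}$ and using $F(z)\le2z$, we obtain
\begin{equation}\label{eq:point}
h(s,x;t,y)\le 2/v_t\,.
\end{equation}

\smallskip\noindent
{\bf Step II.} In the general case we rescale, as in \cite{DHMP}. The
conductances $\beta(u)\pi^{(u)}(\cdot,\cdot)$ define the same walk and have
non-decreasing vertex conductances. Their isoperimetric constants are
$\beta(u)^{1/d}\kappa_u$ and their heat kernel is $h(s,x;t,y)/\beta(t)$. For
them, \eqref{eq:point} is exactly \eqref{eq:main}, and dropping the first term
in the bracket gives \eqref{eq:first}.

Finally, let $\eta_\star$ and $C$ be finite, and put
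$\Psi:=\psi_d(t)-\psi_d(s)$ and $b:=4d^2C^{2/d}$. Inserting
$\beta(u)\ge\beta(t)/\eta_\star$, for $s\le u<t$, into \eqref{eq:main} yields
\[
\pi^{(s)}(x)\,h(s,x;t,y)
\le2\eta_\star\Big(1+\frac{\Psi}{4d^2\pi^{(s)}(x)^{2/d}}\Big)^{-d/2}
\le2\eta_\star\Big(1+\frac{\Psi}{b}\Big)^{-d/2}.
\]
Since $1+\Psi/b\ge(e+\Psi)/\max\{e,b\}$, this implies \eqref{eq:second}. \qed

\section{Proof of Proposition \ref{ppn:csrw}}\label{sec:csrw}

Condition on the arrival times $T_1<\dots<T_N$ in $(s,t]$, and set $T_{N+1}:=t$.
Then $Y_t$ is the position after $N$ steps of the discrete time walk from $x$
whose conductances at time $j$ are $\pi^{(T_{j+1})}$, $0\le j\le N$. Testing
\eqref{eq:kappa} on $\{x\}$ shows that $\pi^{(T_1)}(x)^{1/d}\ge\kappa$, so for
this walk $v_N^{2/d}\ge\kappa^2(N+1)/(4d^2)$. Averaging \eqref{eq:point} over
the arrival times gives
\[
\bP(Y_t=y\,|\,Y_s=x)\le c_+\,\pi^{(t)}(y)\,\kappa^{-d}\,\bE\big[(N+1)^{-d/2}\big]\,.
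\]
Here $N$ is Poisson with mean $\tau:=t-s$. Let $k:=\lceil d/2\rceil$. Since
$N+j\le j(N+1)$ for $j\ge1$,
\[
\bE\big[(N+1)^{-k}\big]\le k!\,\bE\Big[\frac{N!}{(N+k)!}\Big]
=k!\sum_{n\ge0}\frac{e^{-\tau}\tau^n}{(n+k)!}\le\Big(\frac{k}{\tau}\Big)^k .
\]
By Jensen's inequality, $\bE[(N+1)^{-d/2}]\le(k/\tau)^{d/2}$, which completes
the proof. \qed

\end{document}
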